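\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vrl}[2]{\mathbf{VR}_<(#1;#2)}
\newcommand{\vrq}[2]{\mathbf{VR}_\leq(#1;#2)}
\newcommand{\vr}[2]{\mathbf{VR}(#1;#2)}

\begin{document}
\title{Vietoris--Rips complexes of ellipses of every eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the ellipse with semi-axes $a>1$ and $1$, with the Euclidean metric. We determine the homotopy type of the Vietoris--Rips complex $\vrl{Y}{r}$ for every $a$ and every $r$, and that of $\vrq{Y}{r}$ for every $a$ and every $r\neq2$. As $r$ grows the complex is $S^1$, a finite wedge of $2$-spheres, $S^3$, a finite wedge of $4$-spheres, and so on, skipping no dimension, and it is contractible for $r>2$. The list is infinite exactly when $a\le\sqrt2$. The transition scales and the numbers of spheres are read from min--max functions on $Y$, and for $a\ge1.4191$ we obtain the whole persistence diagram in closed form. The main steps are a reduction to cyclic graphs, and a proof that an ellipse has only finitely many inscribed equilateral $n$-gons of a given side length. We also show that for any convex closed plane curve, $\mathbf{VR}_<$ is contractible, an odd sphere, or a wedge of even spheres.
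\end{abstract}
\maketitle

\section{Introduction}

The simplices of the Vietoris--Rips complex $\vrl{M}{r}$ of a metric space $M$ are the finite subsets of diameter less than $r$. Allowing diameter equal to $r$ gives $\vrq{M}{r}$, and we drop the subscript in statements that hold for both. Two kinds of results support the use of these complexes in data analysis.
\begin{itemize}
\item[(i)] At small scales they recover a closed Riemannian manifold, even from a sample \cite{Hausmann,Latschev}.
\item[(ii)] At all scales, the persistent homology of a dense sample approximates that of $M$ \cite{CDO}.
\end{itemize}
The limit in (ii) has been computed for few spaces. For the circle, Adamaszek and Adams found the homotopy types $S^1,S^3,S^5,\ldots$ \cite{AA}.

Adamaszek, Adams and Reddy \cite{AAR} treated the ellipse $Y=\{(a\cos t,\sin t)\}$ for $1<a\le\sqrt2$ and $r\le\frac{4\sqrt3a^2}{3a^2+1}$, where they found $S^1$ followed by wedges of $2$-spheres. They left open both larger scales and larger eccentricities. For $a<\sqrt2$, Adams, Carvajal, Rhodes, Turillo, Ye and Ying \cite{ACRTYY} continued the list for $\mathbf{VR}_<$ as far as $S^5$, assuming a conjecture on inscribed five-pointed stars. Both papers, like the work on other curves in \cite{ACJS,ACW}, need the $1$-skeleton to be a cyclic graph, which can fail when $a>\sqrt2$. The general criterion of M\'emoli and Wang \cite{MW} restricts the scales at which the homotopy type can change, but does not identify it.

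We remove the restrictions on both $a$ and $r$. Name points of $Y$ by their parameters, and let $d(s,t)$ be the Euclidean distance. An \emph{arc} is an interval $[s,t]$ with $0\le t-s\le\pi$. Since a larger arc can have a shorter chord, we put
\[ D(s,t)=\min\{d(s',t') \mid [s',t']\text{ is an arc containing }[s,t]\}. \]
For $l\ge1$, an \emph{$l$-star} is a sequence $t_0,\ldots,t_{2l+1}=t_0+2\pi l$ whose \emph{steps} $[t_i,t_{i+1}]$ are arcs. Define $\lambda_l\colon Y\to\R$ and the scales $r_k$ by
\[ \lambda_l(t)=\min_{l\text{-stars with }t_0=t}\ \max_i D(t_i,t_{i+1}),\qquad r_0=0,\quad r_{2l-1}=\min\lambda_l,\quad r_{2l}=\max\lambda_l. \]
For $a\le\sqrt2$, $\lambda_l(t)$ is the side of the equilateral star through $t$, the function used in \cite{AAR,ACRTYY}. Let $F_l(r)$ be the number of components of $\{\lambda_l<r\}\subseteq Y$ divided by $2l+1$. A star is \emph{tight} at scale $r$ if each step is maximal under inclusion among arcs with $D\le r$. Let $P_l(r)$ count the tight $l$-stars, disregarding the initial vertex.

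\medskip
\noindent{\bf Main Theorem (Theorems~\ref{thm:main} and \ref{thm:explicit}).} Let $a>1$. The scales $r_k$ are nondecreasing with limit $2$, and $r_k<r_{k+1}$ unless $r_k=2$. Both complexes are contractible for $r>2$. For $r\le2$ on the left and $r<2$ on the right,
\[
\vrl{Y}{r}\simeq\begin{cases} S^{2l+1}& r_{2l}<r\le r_{2l+1}\\ \bigvee^{F_l(r)-1}S^{2l}& r_{2l-1}<r\le r_{2l},\end{cases}
\qquad
\vrq{Y}{r}\simeq\begin{cases} S^{2l+1}& r_{2l}<r< r_{2l+1}\\ \bigvee^{F_l(r)+P_l(r)-1}S^{2l}& r_{2l-1}\le r\le r_{2l}.\end{cases}
\]
All the wedges are finite, and those on the left have an odd number of spheres. Furthermore,
\begin{itemize}
\item Within an odd-dimensional range the inclusions are homotopy equivalences. Within an even-dimensional range their ranks on homology are determined by the sublevel sets of $\lambda_l$.
\item We have $r_k<2$ for all $k$ if and only if $a\le\sqrt2$.
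\item We have $r_1=\frac{4\sqrt3a}{a^2+3}$ for $a<\sqrt3$ and $r_1=2$ otherwise, $r_2=\min\{2,\frac{4\sqrt3a^2}{3a^2+1}\}$, and $F_1=2$ on $(r_1,r_2]$.
\item We have $r_3=2$ if and only if $a\ge a_3=\sqrt{2+\eta_0^2}\approx1.41907$, where $\eta_0$ is the positive root of $\eta^4+4\eta^3+4\eta^2+8\eta-1$.
\end{itemize}
\medskip

With $a_2=(1+2/\sqrt3)^{1/2}\approx1.46789$, the complex $\vrl{Y}{r}$ thus runs through the following types before it becomes contractible.
\[
\begin{array}{l|l}
\sqrt3\le a & S^1\\
a_2\le a<\sqrt3 & S^1,\ S^2\\
a_3\le a<a_2 & S^1,\ S^2,\ S^3\\
\sqrt2<a<a_3 & S^1,\ S^2,\ S^3,\ \bigvee S^4,\ \ldots\quad\text{(finitely many dimensions)}\\
1<a\le\sqrt2 & S^1,\ S^2,\ S^3,\ \bigvee S^4,\ S^5,\ \bigvee S^6,\ \ldots\quad\text{(every dimension)}
\end{array}
\]
The main theorem of \cite{AAR} is the case $a\le\sqrt2$, $r\le r_2$. The ranges for $S^3$ and $S^5$ in \cite{ACRTYY} become unconditional. We do not prove the conjecture made there, which would give the value of $F_2$.

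A different argument shows that no other kind of homotopy type occurs for any convex curve. This was known for strictly convex differentiable curves that enclose their evolute \cite{ACW}. The question for general planar sets is raised in \cite{AFV,ACW}.

\medskip
\noindent{\bf Secondary Theorem (Theorem~\ref{thm:convex}).} For every convex body $K\subseteq\R^2$ and $r>0$, the complex $\vrl{\partial K}{r}$ is homotopy equivalent to a point, an odd sphere, or a wedge of spheres of one even dimension. It is contractible when $r$ exceeds the minimal width of $K$.
\medskip

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:cyclic} counts spheres in the clique complexes of cyclic graphs, and Section~\ref{sec:geom} contains the geometry of chords and equilateral polygons. Section~\ref{sec:dismantle} reduces $\vr{Y}{r}$ to a cyclic graph. The two theorems are proved in Sections~\ref{sec:main} and \ref{sec:convex}.

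\section{Preliminaries}\label{sec:prelim}

\subsection*{Clique complexes}
We write $\cl(G)$ for the clique complex of a graph, ignoring orientations, and $G[V]$ for an induced subgraph. A vertex $v$ is \emph{dominated} by $v'$ if every vertex equal or adjacent to $v$ is equal or adjacent to $v'$. The following is standard.

\begin{lemma}\label{lem:dom}
If every vertex outside $V$ is dominated by a vertex in $V$, then $\cl(G[V])\hookrightarrow\cl(G)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Fix $V$ and send each other vertex to a dominating one in $V$. The union of a clique with its image is a clique, so this is a simplicial retraction contiguous to the identity.
\end{proof}

\subsection*{Conventions for the ellipse}
Throughout, $q=2l+1$. The \emph{symmetries} are the isometries $t\mapsto\pm t+k\pi$, \emph{reflection} means $t\mapsto-t$, and the \emph{poles} are the points of $\frac\pi2+\pi\Z$. For $0\le u\le\frac\pi2$ we have
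\begin{equation}\label{eq:chord}
d(m-u,m+u)=2\sin u\,\sqrt{X(m)},\qquad X(m)=1+(a^2-1)\sin^2m.
\end{equation}
The function $D$ is continuous and monotone under inclusion, and $2\sin\frac{t-s}{2}\le D(s,t)\le d(s,t)$. So $\lambda_l$ is continuous and invariant under the symmetries, and
\begin{equation}\label{eq:bounds}
2\sin(\pi l/q)\le\lambda_l\le2.
\end{equation}
For the upper bound, let $t_1,\ldots,t_{2l}$ be the first $2l$ poles after $t_0$.

\begin{lemma}\label{lem:pole}
In a star with $D<2$ on every step, at most one step contains no pole.
\end{lemma}
\begin{proof}
The $2l+1$ steps are shorter than $\pi$, and $(t_0,t_q]$ contains $2l$ poles.
\end{proof}

\section{Cyclic graphs}\label{sec:cyclic}

Consider a directed graph with vertices in $\R/2\pi\Z$, without loops or opposite edges. It is \emph{cyclic} if an edge from $s$ to $t$ forces edges from $s$ to $v$ and from $v$ to $t$, for each vertex $v$ passed in going from $s$ to $t$ in the positive direction. We lift vertices to $\R$, and write $s\to t$ if $s=t$, or if $0<t-s<2\pi$ and there is an edge from $s$ to $t$. A \emph{path} $t_0\to\cdots\to t_n$ is \emph{closed of ratio $\omega/n$} if $t_n=t_0+2\pi\omega$ with $\omega\in\Z$.

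We often use \emph{clamping}. If $s\le s'\le t'\le t$ are vertices, then a path from $s$ to $t$ gives a path of the same length from $s'$ to $t'$, by moving each of its vertices to the nearest point of $[s',t']$.

In a finite cyclic graph let $f(s)$ be the largest $t$ with $s\to t$. All periodic orbits of $f$ have the same ratio, the \emph{winding fraction} \cite[Section~4]{AAR}, and no path outruns $f$. For any cyclic graph, $\wf(G)$ is the supremum over finite induced subgraphs, and hence is the supremum of the ratios of closed paths. Call $G$ \emph{$l$-singular} if $\wf(G)=l/q$ and this ratio is attained. We use the following results.

\begin{theorem}[{\cite[Theorems~5.1, 5.2 and Section~4]{AAR}}]\label{thm:AAR}\leavevmode
\begin{enumerate}
\item[(a)] If $\wf(G)>\frac{l}{2l+1}$ and all closed paths have ratio less than $\frac{l+1}{2l+3}$, then $\cl(G)\simeq S^{2l+1}$. An inclusion of two such graphs with the same vertices induces a homotopy equivalence.
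\item[(b)] If $G$ is $l$-singular, then $\cl(G)$ is homotopy equivalent to a wedge of $2l$-spheres.
\item[(c)] Let $G\subseteq\tilde G$ be finite and $l$-singular. High iterates of $\tilde f$ carry each periodic orbit of $f$ onto one of $\tilde f$. If $h$ orbits are reached in this way, then the induced map on $\tilde H_{2l}(-;\F)$ has rank $h-1$ for any field $\F$.
\end{enumerate}
\end{theorem}

A vertex $t$ is \emph{$l$-starred} if a path of length $q$ leads from $t$ to $t+2\pi l$.

\begin{lemma}\label{lem:wf}
If no path of length $n$ from some fixed vertex $t$ ends beyond $t+2\pi\omega$, where $\omega\ge0$ is an integer, then $\wf(G)\le\omega/n$. In particular, if $\wf(G)>l/q$ then every vertex is $l$-starred. If some closed path has ratio at least $l/q$, then some vertex is $l$-starred.
\end{lemma}
\begin{proof}
By clamping and induction, a path of length $jn$ starting at or before $t$ ends at or before $t+2\pi j\omega$. This gives the first two claims. For the third, pass to the finite subgraph spanned by the path. If it had no starred vertex, then $f^q(s)\le s+2\pi l-\delta$ for some $\delta>0$ and all $s$, and every ratio would be less than $l/q$.
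\end{proof}

In an $l$-singular graph, call starred vertices $x\le y$ \emph{linked} if for some $n$ a path of length $nq$ leads from $x$ to $y+2\pi ln$. By concatenation and clamping, this defines an equivalence relation. We count its classes modulo $2\pi$. The next statement replaces the count by periodic orbits and fast sets in \cite[Section~5]{AAR}, which assumes a continuity that our graphs lack.

\begin{proposition}\label{prop:count}
Let $G\subseteq\tilde G$ be $l$-singular, $l\ge1$, and suppose the starred vertices of $G$ meet $N<\infty$ linking classes of $\tilde G$. Then $q$ divides $N$, and $H_{2l}(\cl(G);\F)\to H_{2l}(\cl(\tilde G);\F)$ has rank $N/q-1$. In particular, if $G=\tilde G$ then $\cl(G)\simeq\bigvee^{N/q-1}S^{2l}$.
\end{proposition}
\begin{proof}
First let the graphs be finite. The map $\tilde f^q-2\pi l$ is nondecreasing, and its fixed points are the periodic vertices of $\tilde G$. Its iterates move a starred vertex $x$ to the first fixed point $x^*\ge x$. So $x$ and $y$ are linked in $\tilde G$ exactly when $x^*=y^*$. Likewise every starred vertex of $G$ is linked to a periodic vertex of $G$. Hence $N=qh$ in Theorem~\ref{thm:AAR}(c).

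In general, take finite vertex sets $W\subseteq\tilde W$ with $G[W]$ $l$-singular, and let $N(W,\tilde W)$ be the count for $G[W]\subseteq\tilde G[\tilde W]$. Homology commutes with directed unions, so the rank is $\sup_W\min_{\tilde W}N(W,\tilde W)/q-1$. Being starred and being linked are witnessed by finitely many vertices, so $\sup_W\min_{\tilde W}N(W,\tilde W)=N$. The last claim follows from Theorem~\ref{thm:AAR}(b).
\end{proof}

\section{Geometric lemmas for the ellipse}\label{sec:geom}

\subsection{Chords of a fixed length}
Fix $0<r<2a$ with $r\neq2$, and put
\[ U(m)=\arcsin\min\Bigl\{1,\frac{r}{2\sqrt{X(m)}}\Bigr\},\quad \alpha(m)=m-U(m),\quad\beta(m)=m+U(m),\quad A_m=[\alpha(m),\beta(m)]. \]
By \eqref{eq:chord}, if $0<t-s<\pi$ and $m=\frac{s+t}2$, then
\begin{equation}\label{eq:sign}
d(s,t)-r,\qquad t-\beta(m),\qquad \alpha(m)-s\qquad\text{have the same sign.}
\end{equation}
For $r<2$, the $A_m$ are exactly the arcs with chord $r$. The function $U$ is even, $\pi$-periodic, and nonincreasing on $[0,\frac\pi2]$. So $\alpha(m)=-\beta(-m)$, and $\alpha$ is strictly increasing on $[0,\frac\pi2]$.

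\begin{lemma}\label{lem:beta}\leavevmode
\begin{enumerate}
\item[(i)] Either $\beta$ is strictly increasing, or there are $0<m_1<m_2<\frac\pi2$ such that $\beta$ is strictly increasing on $[m_2-\pi,m_1]$ and strictly decreasing on $[m_1,m_2]$. The first case holds if $r<2$ and $a\le\sqrt2$. The second holds if $r>2$, and then $U=\frac\pi2$ on $[0,m_1]$.
\item[(ii)] If $r<2$ and $A_m$ contains a pole, then $|U'(m)|<1$, and both partial derivatives of $d$ at $(\alpha(m),\beta(m))$ are nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
Where $4X>r^2$, differentiation gives
\[ U'^2=\frac{r^2(X-1)(a^2-X)}{X^2(4X-r^2)}. \]
Thus $1-U'^2$ has the sign of $C(X)=4X^3-r^2(a^2+1)X+r^2a^2$. This cubic is strictly convex for $X>0$, and $C(a^2)>0$. If $r<2$ then $C(1)>0$, so the set where $C<0$ in $[1,a^2]$ is empty or an interval away from the ends. It is empty if also $a\le\sqrt2$, since then $C'(1)>0$. If $r>2$, define $m_1$ by $4X(m_1)=r^2$ and note that $C(r^2/4)<0$. This proves (i).

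For (ii) we may assume $0<m<\frac\pi2$. Then $\beta(m)\ge\frac\pi2$, so $\cos^2m\le\sin^2U<1/X$. This reads $(X-1)(X-a^2+1)>0$, whence $a^2-X<1$. As $r<2$, we get $U'^2<(a^2-X)/X^2<1$. Finally $d(m-u,m+u)=r\sin u/\sin U(m)$, so the partial derivatives are nonzero multiples of $1\pm U'(m)$.
\end{proof}

\subsection{Equilateral polygons}
For $a\le\sqrt2$ the next lemma was obtained in \cite[Section~6]{AAR} by computer elimination.

\begin{lemma}\label{lem:triangles}
The equilateral triangles inscribed in $Y$ form a continuous family parametrized by a circle. The side length has two minima $\ell_1=\frac{4\sqrt3a}{a^2+3}$, at the triangles through $(\pm a,0)$, and two maxima $\ell_2=\frac{4\sqrt3a^2}{3a^2+1}$, at those through $(0,\pm1)$. It is strictly monotone in between.
\end{lemma}
\begin{proof}
In $\C$ we have $Y=\{Q=1\}$, where $Q(z)=b_+|z|^2-b_-\re z^2$ and $b_\pm=\frac12(1\pm a^{-2})$. Write the vertices as $c+\rho\zeta$ with $\zeta^3=e^{i\psi}$. Since $\re\zeta^2=\re(e^{-i\psi}\zeta)$,
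\[ Q(c+\rho\zeta)=Q(c)+b_+\rho^2+\rho\re\bigl((2b_+\bar c-2b_-c-b_-\rho e^{-i\psi})\zeta\bigr). \]
The three values agree exactly when $c=\frac12b_-\rho(a^2\cos\psi+i\sin\psi)$. They then equal $1$ exactly when $\rho^{-2}=b_++\frac14b_-^2(a^2\cos^2\psi+\sin^2\psi)$. The side is $\sqrt3\rho$, and the claims follow.
\end{proof}

In a circle, an inscribed equilateral polygon can be rotated. We show that nothing similar happens in an ellipse, and this is what makes every even dimension appear. The proof shows that a correspondence has no cycles in its generic graph, a notion studied in \cite{Krishnamoorthy}. The induction is in the spirit of Tutte's arguments on arc-transitive graphs \cite{Tutte}.

\begin{theorem}\label{thm:finite}
Let $a>1$, $r>0$ and $n\ge3$. There are only finitely many sequences $p_0,\ldots,p_n=p_0$ in $Y$ with consecutive points at distance $r$ and with $p_{i-1}\neq p_{i+1}$ for $0<i<n$.
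\end{theorem}
\begin{proof}
By \eqref{eq:chord}, $d(s,t)=r$ if and only if $\Phi(e^{is},e^{it})=0$, where
\[ \Phi(z,w)=(z-w)^2\bigl(a^2(zw-1)^2-(zw+1)^2\bigr)-4r^2z^2w^2. \]
This polynomial is symmetric, and has degree four in $w$ for each $z\neq0$. Its zero set in $(\C^*)^2$ is preserved by $(z,w)\mapsto(-z,-w)$ and by $(z,w)\mapsto(1/z,1/w)$.

\emph{Step 1: positive roots.} For $z=e^{m-u}$ and $w=e^{m+u}$ the equation is $4\sinh^2u\,((a^2-1)\sinh^2m-1)=r^2$. On the half-line of $m>0$ where the bracket is positive, its positive solution $u(m)$ decreases from $\infty$ to $0$. So $m\mapsto m-u(m)$ is an analytic diffeomorphism from this half-line onto $\R$. Define $h_+(e^{m-u(m)})=e^{m+u(m)}$ and $h_-(z)=1/h_+(1/z)$. These are nonconstant analytic functions on $(0,\infty)$, they are roots of $\Phi(z,\cdot)$, and
\begin{equation}\label{eq:h}
0<h_-(z)<\min\{z,1/z\}\le\max\{z,1/z\}<h_+(z).
\end{equation}
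Hence $h_+$ attains a minimum $z_0>1$ at some $w_0$. For $z>z_0$ the equation $h_+(w)=z$ has a solution on each side of $w_0$. Both lie in $(1/z,z)$, so they are the other two roots of $\Phi(z,\cdot)$, and all four roots are simple. These two roots tend to $w_0$ as $z\downarrow z_0$. Neither extends meromorphically to $z_0$, because $h_+(w(z))=z$ and $h_+'(w_0)=0$. So a small loop around $z_0$ exchanges them, and
\begin{equation}\label{eq:germs}
h_\pm(z)\text{ are the only roots of $\Phi(z,\cdot)$ in the field $\mathcal M$ of meromorphic germs at }z_0.
\end{equation}

\emph{Step 2: the Galois group of $\Phi(z,\cdot)$ over $\C(z)$ is $S_4$.} Substitute $w=z+v$ and $w=v/z$, and apply the implicit function theorem at $z=\infty$. We get four roots meromorphic at $\infty$:
\[ w_{1,2}=z\pm\frac{2r}{\sqrt{a^2-1}}+O(1/z),\qquad w_3\sim\frac{a+1}{(a-1)z},\qquad w_4\sim\frac{a-1}{(a+1)z}. \]
Comparing sizes for large positive $z$ gives $w_1=h_+$ and $w_4=h_-$. By Step 1 the monodromy group contains the transposition $(w_2\,w_3)$. The symmetry $w(z)\mapsto-w(-z)$ normalizes this group, exchanges $w_1$ and $w_2$, and fixes $w_3$ and $w_4$. So the group also contains $(w_1\,w_3)$. If it is not $S_4$, it therefore fixes $w_4$. Then $h_-$ is rational, hence so is $h_+$, and $w_1$ is fixed too, a contradiction.

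\emph{Step 3: chains.} An \emph{$n$-chain} is a sequence $x=(x_0,\ldots,x_n)$ of nonconstant elements of an extension field of $\C$, with $\Phi(x_i,x_{i+1})=0$ and $x_{i-1}\neq x_{i+1}$. We claim that any two $n$-chains are isomorphic, meaning that $x_i\mapsto x_i'$ extends to a $\C$-isomorphism $\C(x)\to\C(x')$. For $n\le2$ this follows from Step 2.

Assume the claim for some $n\ge2$. The continuations $x_{n+1}$ of $x$ are the roots of the cubic $\Phi(x_n,w)/(w-x_{n-1})$. The number $\nu$ of its roots lying in $\C(x)$ is independent of $x$. If $\nu=0$ then the cubic is irreducible, and the claim follows for $n+1$.

Suppose $\nu>0$. In $\mathcal M$ take
\[ x_n=z,\qquad x_{i-1}=h_+(x_i)\ \ (2\le i\le n),\qquad x_0=h_\pm(x_1),\qquad x_{n+1}=h_-(z). \]
By \eqref{eq:h} this is an $(n+1)$-chain for either sign. By \eqref{eq:germs} we have $\nu=1$ and $x_{n+1}\in\C(x_0,\ldots,x_n)$. Thus $\C(x_1,\ldots,x_{n+1})\subseteq\C(x_0,\ldots,x_n)$. These fields have the same finite degree over $\C(x_1,\ldots,x_n)$, because the $n$-chains $(x_1,\ldots,x_{n+1})$ and $(x_n,\ldots,x_0)$ are isomorphic. So they are equal, and both choices of $x_0$ lie in $\C(x_1,\ldots,x_{n+1})$. The $n$-chain $(x_{n+1},\ldots,x_1)$ then has $\nu\ge2$, a contradiction. This proves the claim.

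\emph{Step 4.} If there were infinitely many polygons, the variety in $(\C^*)^{n+1}$ given by $\Phi(z_i,z_{i+1})=0$, $z_{i-1}\neq z_{i+1}$ and $z_n=z_0$ would contain an irreducible curve. No coordinate is constant on it, since otherwise all would be. So the coordinates form an $n$-chain with $x_0=x_n$. By \eqref{eq:h}, the chain with $x_{i-1}=h_+(x_i)$ for all $i$ has $x_0\neq x_n$. This contradicts Step 3.
\end{proof}

\section{Reduction to a cyclic graph}\label{sec:dismantle}

Let $G_r^\le$ (for $r<2$) and $G_r^<$ (for $r\le2$) be the graphs on $Y$ in which $s\to t$ when $[s,t]$ is an arc with $D\le r$, respectively $D<r$. We write $G_r$ for either. These graphs are cyclic, and $\vr{Y}{r}\subseteq\cl(G_r)$. For $r<2$, the relation $s\to t$ says that $[s,t]$ lies in some $A_m$, respectively in its interior. We compare the two complexes by deleting four intervals from $Y$.

Keep $0<r<2a$, $r\neq2$. If $\beta$ is increasing, put $V=Y$. Otherwise put $\tau_0=\beta(m_2)$ and $\tau_*=\min\{\beta(m_1),\frac\pi2\}$. If $r<2$ then $\tau_*=\beta(m_1)<\frac\pi2$, by Lemma~\ref{lem:beta}(ii) and $U'(m_1)=-1$. If $r>2$ then $\tau_*=\frac\pi2$. For $\tau_0\le\tau\le\tau_*$ define
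\[ [m_\tau^-,m_\tau^+]=\{m\in[m_1,\tfrac\pi2]\mid\beta(m)\le\tau\},\qquad I_\tau=[\alpha(m_\tau^-),\alpha(m_\tau^+)]=[2m_\tau^--\tau,\,2m_\tau^+-\tau]. \]
Let $J_\tau$ be the interior of $I_\tau$, and let $J_\tau=\emptyset$ for $\tau<\tau_0$. Then $I_\tau\subseteq(-\tau,\tau)$, and $I_\tau\subseteq J_{\tau'}$ for $\tau<\tau'$. By \eqref{eq:sign}, the distance to $\tau$ exceeds $r$ on $J_\tau$ and equals $r$ at the ends of $I_\tau$. Let $V_\tau$ be $Y$ with all symmetric images of $J_\tau$ removed, and let $V=V_{\tau_*}$.

\begin{lemma}\label{lem:dismantle}
The inclusion $\vr{V}{r}\hookrightarrow\vr{Y}{r}$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
We may assume $V\neq Y$. As $V_{\tau_0}=Y$, it suffices to treat $V_{\tau'}\subseteq V_\tau$ for $\tau_0\le\tau<\tau'\le\tau_*$ with $\tau'-\tau<2m_1$. Let $\sigma=2m_{\tau'}^--\tau'$ be the left end of $J_{\tau'}$, and let $\theta=-\sigma$. Then $\theta<\tau$.

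We have $\sigma\in V_{\tau'}$. Otherwise $\theta\in J_{\tau'}$, so that $\theta>0$ and $d(\theta,\tau')>r=d(-\theta,\tau')$. This is false, since $\theta$ and $\tau'$ would both lie on the upper half of $Y$.

Next we claim that $d(\sigma,y)<r$ for all $y\in(\sigma,\tau')\cap V_\tau$. Suppose $y\in(\sigma,\tau')$ has $d(-y,\theta)=d(\sigma,y)\ge r$. The midpoint $m$ of $[-y,\theta]$ then satisfies $\beta(m)\le\theta$ and $-m^-_{\tau'}<m<\frac\pi2$. Since $\beta(-m_{\tau'}^-)=\theta$ and $\beta$ is strictly increasing on $[-\frac\pi2,m_1]$, we get $m>m_1$. Hence $\theta\ge\tau_0$ and $-y=2m-\theta\in I_\theta\subseteq J_\tau$, so $y\notin V_\tau$. This proves the claim.

Now let $v\in J_{\tau'}\cap V_\tau$. The points of $Y$ strictly nearer to $v$ than to $\sigma$ are cut out by a half-plane, so they form a connected set. It contains $v$ but neither $\sigma$ nor $\tau'$, and hence lies in $(\sigma,\tau')$. So every $y\in V_\tau$ has $d(\sigma,y)\le d(v,y)$ or $d(\sigma,y)<r$. Thus $\sigma$ dominates $v$ in $\vr{V_\tau}{r}$. Apply the symmetries and Lemma~\ref{lem:dom}.
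\end{proof}

\begin{proposition}\label{prop:contractible}
For $r>2$ the complex $\vr{Y}{r}$ is contractible.
\end{proposition}
\begin{proof}
As $\vrl{Y}{r}$ is the increasing union of the $\vrq{Y}{r'}$ with $2<r'<r$, it suffices to treat $\le$. We may assume $r<2a$. If $|s|<\frac\pi2$ and $d(s,\frac\pi2)>r$, then the midpoint $m\in(0,\frac\pi2)$ of $[s,\frac\pi2]$ has $\beta(m)<\frac\pi2$. So $m>m_1$ and $s\in J_{\pi/2}$. By symmetry, and because $d(-\frac\pi2,\frac\pi2)=2$, the complex $\vrq{V}{r}$ is a cone with apex $\frac\pi2$.
\end{proof}

Now let $r<2$. If $\beta$ is not increasing, put $m_3=m_{\tau_*}^+$, so that $J_{\tau_*}=(\alpha(m_1),\alpha(m_3))$. Lemma~\ref{lem:beta}(i) gives
\begin{equation}\label{eq:record}
\beta(m)\le\beta(m')\quad\text{whenever } m\le m'\text{ and }m'\notin(m_1,m_3)+\pi\Z.
\end{equation}

\begin{lemma}\label{lem:extra}
Let $r<2$. If an edge $s\to t$ of $G_r$ is not an edge of $\vr{Y}{r}$, then $s$ or $t$ lies outside $V$, and $[s,t]$ contains no pole. Consequently $D=d$ on every arc that has $D<2$ and contains a pole, and on every arc with $D<2$ if $a\le\sqrt2$.
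\end{lemma}
\begin{proof}
Let $A_m$ witness the edge, and let $m'=\frac{s+t}2$. Then $m\neq m'$ by \eqref{eq:sign}, and after reflection $m<m'$. We have $\beta(m')\le t\le\beta(m)$, with the first inequality strict in the case $\le$ and the second strict in the case $<$. So $\beta$ is not increasing. By \eqref{eq:record}, after a translation $m'\in(m_1,m_3)$ and $\beta(m)\le\beta(m_3)=\tau_*$. Hence $t\le\tau_*$ and $s=2m'-t\in I_t$. Either strict inequality gives $s\in J_{\tau_*}$. Also $[s,t]\subseteq(-\frac\pi2,\frac\pi2)$. For the consequence, use $G_r^\le$ with $r=D(s,t)$.
\end{proof}

\begin{theorem}\label{thm:reduction}
The inclusion $\vr{Y}{r}\hookrightarrow\cl(G_r)$ is a homotopy equivalence whenever $G_r$ is defined.
\end{theorem}
\begin{proof}
The case of $G_2^<$ follows from the others by taking increasing unions, so let $r<2$. The two complexes agree on $V$ by Lemma~\ref{lem:extra}. By Lemmas~\ref{lem:dom} and \ref{lem:dismantle} and symmetry, it remains to show that $\sigma=\alpha(m_1)$ dominates each $v\in J_{\tau_*}$ in $G_r$. We saw in the proof of Lemma~\ref{lem:dismantle} that $\sigma\in V$.

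Let $v$ and $y$ lie in $A_m$, or in its interior in the case $<$. If $\alpha(m)<\sigma$ then so does $\sigma$. Otherwise $\sigma\le\alpha(m)<\alpha(m_3)$. Then \eqref{eq:record} with $m'=-m_3$ gives $m<m_3$, and \eqref{eq:record} with $m'=m_3$ gives $\beta(m)\le\tau_*$. So $A_m\subseteq A_{m_1}=[\sigma,\tau_*]$, which settles the case $\le$. In the case $<$ we have $\sigma<y<\tau_*$, and both $\sigma$ and $y$ are interior to $A_{m''}$ for $m''$ slightly less than $m_1$.
\end{proof}

\section{Vietoris--Rips complexes of ellipses}\label{sec:main}

The $l$-starred vertices of $G_r^<$ form the set $\{\lambda_l<r\}$, and those of $G_r^\le$ form $\{\lambda_l\le r\}$. We first study the level set $\{\lambda_l=r\}$.

\subsection{Critical stars}
For $r<2$ put
\[ g(s)=\max\{\beta(m)\mid\alpha(m)\le s\},\qquad g_-(s)=\sup\{\beta(m)\mid\alpha(m)<s\}. \]
The function $g$ is nondecreasing and right-continuous, and $g_-$ is its left limit. An arc $[s,t]$ has $D\le r$ if and only if $t\le g(s)$, and $D<r$ if and only if $t<g_-(s)$. By induction, the paths of length $n$ from $t$ reach exactly $[t,g^n(t)]$ in $G_r^\le$, and exactly $[t,g_-^n(t))$ in $G_r^<$.

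Call an arc \emph{critical} if $D=r$ on it, and a star \emph{critical} if all its steps are. A critical arc $[s,t]$ is \emph{right-rigid} if it is the only one starting at $s$, that is, if $g_-(s)=t=g(s)$. It is \emph{left-rigid} if it is the only one ending at $t$. Reflection exchanges these two properties.

\begin{lemma}\label{lem:critical}
Let $r<2$.
\begin{enumerate}
\item[(i)] If $\lambda_l(t)=r$, then a critical $l$-star starts at $t$.
\item[(ii)] The steps of a critical star are all right-rigid or all left-rigid.
\item[(iii)] There are finitely many critical $l$-stars in $Y$. In particular $\{\lambda_l=r\}$ and $P_l(r)$ are finite.
\end{enumerate}
\end{lemma}
\begin{proof}
The intervals $[g_-(s),g(s)]$ with $s\in[x,y]$ have union $[g_-(x),g(y)]$. So $q$ consecutive critical arcs starting at $t$ can end anywhere in $[g_-^q(t),g^q(t)]$. This interval contains $t+2\pi l$ when $\lambda_l(t)=r$, which gives (i).

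Suppose $[s',t]$ and $[s,t]$ are critical with $s'<s$, and choose $A_m\supseteq[s',t]$. We have $\alpha(m)<s$, and no $A_{m'}$ contains $[s,t]$ in its interior. So $\beta$ has a local maximum at $m$, with value $t$. After a translation $m=m_1$, $t=\tau_*$ and $s'>-\tau_*$. Thus a critical arc that is not left-rigid ends in $\tau_*+\pi\Z$, contains no pole, and has its midpoint in $(0,\frac\pi2)+\pi\Z$. By reflection, one that is not right-rigid starts in $-\tau_*+\pi\Z$, contains no pole, and has its midpoint in $(-\frac\pi2,0)+\pi\Z$. No arc fails in both ways, and by Lemma~\ref{lem:pole} at most one step of a star fails at all. This gives (ii).

An arc that is rigid on both sides equals any $A_m$ containing it. So a critical star with no failing step is equilateral with side $r$, and it has $0<t_{i+1}-t_{i-1}<2\pi$. Theorem~\ref{thm:finite} leaves finitely many of these. A star with a failing step has finitely many choices for one end of that step, and the $2l$ rigid steps then determine the rest. Tight stars are critical, so (iii) follows.
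\end{proof}

\begin{lemma}\label{lem:order}
We have $r_k\le r_{k+1}$, with equality only if $r_k=2$, and $r_k\to2$.
\end{lemma}
\begin{proof}
The limit and the case $k=0$ follow from \eqref{eq:bounds}. By Lemma~\ref{lem:critical}(iii), $\lambda_l$ is not a constant less than $2$, which settles $k=2l-1$. For $k=2l$ we may assume $r=r_{2l+1}<2$. By Lemma~\ref{lem:critical} and reflection there is a critical $(l+1)$-star with right-rigid steps, which is a periodic orbit of $g_-$. So $G_r^<$ has closed paths of ratio $\frac{n(l+1)-1}{n(q+2)}$ for all $n\ge1$, and $\wf(G_r^<)>l/q$. Lemma~\ref{lem:wf} gives $\lambda_l<r$ everywhere.
\end{proof}

\begin{lemma}\label{lem:classes}
Suppose $r\le r_{2l}$ and $G_r$ has an $l$-starred vertex. Then $G_r$ is $l$-singular. Each component of $\{\lambda_l<r\}$ lies in one linking class, and different components lie in different classes. In $G_r^<$ there are no other classes. In $G_r^\le$ the other classes are single points, namely the $qP_l(r)$ vertices of tight stars.
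\end{lemma}
\begin{proof}
Let $\lambda_l(t)\ge r$. We claim that, possibly after reflection, no path of length $q$ from $t$ ends beyond $t+2\pi l$. This is clear if $t$ is not starred. Otherwise $G_r=G_r^\le$ and $\lambda_l(t)=r$. After reflection a critical star with right-rigid steps starts at $t$, so $g^q(t)=t+2\pi l$, as claimed.

Such a $t$ exists, so $G_r$ is $l$-singular by Lemma~\ref{lem:wf}. Reflection reverses paths and preserves linking, so the claim also shows that starred vertices on opposite sides of $t$ are never linked. Hence different components are not linked. If $\lambda_l(x)<r$, then for small $\epsilon>0$ a path of length $q$ leads from $x-\epsilon$ to $x+\epsilon+2\pi l$. So each component lies in one class. This completes the case of $G_r^<$.

In $G_r^\le$, a tight star and its reflection are periodic orbits of $g$. So distinct tight stars are disjoint, each has $q$ vertices, and none of these vertices is linked to another point. In particular they lie outside $\{\lambda_l<r\}$.

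Finally, let $\lambda_l(t)=r$ with $t$ on no tight star. After reflection, take a critical star from $t$ with right-rigid steps. Then $g$ is continuous at its vertices. Some step $[t_i,t_{i+1}]$ is not maximal, and it can only be extended to the left. So $g$ equals $t_{i+1}$ just to the left of $t_i$. Therefore $g^q(x)=t+2\pi l$ for all $x$ slightly less than $t$. These $x$ are starred and linked to $t$, and all but finitely many have $\lambda_l(x)<r$.
\end{proof}

\subsection{Homotopy types}

\begin{theorem}\label{thm:main}
Let $a>1$. For $r>2$ the complex $\vr{Y}{r}$ is contractible. For $r\le2$ in the case $<$, and for $r<2$ in the case $\le$, the following hold.
\begin{enumerate}
\item[(i)] For $l\ge0$ we have $\vrl{Y}{r}\simeq S^{2l+1}$ if $r_{2l}<r\le r_{2l+1}$, and $\vrq{Y}{r}\simeq S^{2l+1}$ if $r_{2l}<r<r_{2l+1}$. Within each range the inclusions are homotopy equivalences.
\item[(ii)] For $l\ge1$ we have $\vrl{Y}{r}\simeq\bigvee^{F_l(r)-1}S^{2l}$ if $r_{2l-1}<r\le r_{2l}$, and $\vrq{Y}{r}\simeq\bigvee^{F_l(r)+P_l(r)-1}S^{2l}$ if $r_{2l-1}\le r\le r_{2l}$. The wedges are finite, and $F_l(r)$ is even.
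\item[(iii)] For $r<\tilde r$ in one range of (ii), the inclusion has rank $N/(2l+1)-1$ on $H_{2l}(-;\F)$ for any field $\F$. Here $N$ counts the components of $\{\lambda_l<\tilde r\}$ that meet $\{\lambda_l<r\}$, respectively $\{\lambda_l\le r\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Contractibility is Proposition~\ref{prop:contractible}. For the rest, Theorem~\ref{thm:reduction} lets us replace $\vr{Y}{r}$ by $\cl(G_r)$, compatibly with the inclusions.

In (i) no vertex is $(l+1)$-starred, so all closed paths have ratio less than $\frac{l+1}{2l+3}$. Since $r>r_{2l}$ and $D$ is uniformly continuous, there is $\epsilon>0$ such that from every $t$ a path of length $q$ leads to $t+2\pi l+\epsilon$. Concatenating and clamping gives a closed path of ratio $\frac{nl+1}{nq}$ for large $n$. So Theorem~\ref{thm:AAR}(a) applies.

In (ii), the set $\{\lambda_l<r\}\subseteq Y$ is semialgebraic by the Tarski--Seidenberg theorem, so it has finitely many components. It is a proper subset of $Y$, so $t\mapsto t+\pi$ fixes none of them, and their number is even. Now (ii) and (iii) follow from Lemmas~\ref{lem:critical}(iii) and \ref{lem:classes} and Proposition~\ref{prop:count}.
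\end{proof}

\subsection{The transition scales}
Whether dimension $k$ occurs is decided by zigzags from one pole to the other.

\begin{lemma}\label{lem:zigzag}
For $k\ge1$, we have $r_k<2$ if and only if there are $\frac\pi2=x_0>x_1>\cdots>x_{k+1}=-\frac\pi2$ with $d(x_i,x_{i+1}+\pi)<2$ for all $i$.
\end{lemma}
\begin{proof}
Put $t_i=x_i+i\pi$. Each $[t_i,t_{i+1}]$ contains a pole. So by Lemma~\ref{lem:extra} the condition says that $G_2^<$ has a path of length $k+1$ from $\frac\pi2$ to $\frac\pi2+k\pi$.

Given such a path, move its ends to $\frac\pi2-\epsilon$ and $\frac\pi2+k\pi+\epsilon$. Append the step to $\frac\pi2+(k+1)\pi-\epsilon$, whose chord is $2\cos\epsilon$. This path followed by its translate is closed of ratio $\frac{k+1}{2(k+2)}$. The ratio equals $l/q$ if $k=2l-1$, and exceeds $l/q$ if $k=2l$. In both cases $r_k<2$ by Lemma~\ref{lem:wf}.

Suppose there is no such path. If $k=2l$, this says $\lambda_l(\frac\pi2)=2$. If $k=2l-1$, then no path of length $2(k+1)$ from $\frac\pi2$ reaches $\frac\pi2+2k\pi$. So $\wf(G_2^<)\le\frac{k}{2(k+1)}<l/q$, and $\lambda_l=2$ everywhere.
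\end{proof}

\begin{theorem}\label{thm:explicit}\leavevmode
\begin{enumerate}
\item[(i)] We have $r_k<2$ for all $k$ if and only if $a\le\sqrt2$. Also $r_1<2$ if and only if $a<\sqrt3$, and $r_3<2$ if and only if $a<a_3$.
\item[(ii)] If $a<\sqrt3$, then $r_1=\frac{4\sqrt3a}{a^2+3}$. For $r_1<r\le r_2$ the set $\{\lambda_1<r\}$ has six components, each containing a global minimum of $\lambda_1$.
\item[(iii)] For all $a>1$ we have $r_2=\min\{2,\frac{4\sqrt3a^2}{3a^2+1}\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $\xi=\frac{3-a^2}{a^2-1}$. Then
\[ d(\tfrac\pi2,x+\pi)^2-4=(a^2-1)(1-\sin x)(\sin x-\xi). \]
So the first and last conditions in Lemma~\ref{lem:zigzag} read $\sin x_1<\xi$ and $\sin x_k>-\xi$. If $a\le\sqrt2$ then $\xi\ge1$ and both are automatic. The others are met by choosing $x_k,x_{k-1},\ldots,x_1$ successively closer to $\frac\pi2$. If $a\ge\sqrt3$ then $\xi\le0$, and the two conditions contradict $x_1\ge x_k$.

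Let $\sqrt2<a<\sqrt3$, and write $\xi=\sin\theta$ with $0<\theta<\frac\pi2$. For $k=1$ take $x_1=0$. In general $x_1,\ldots,x_k$ lie in $[-\theta,\theta]$, where $d(x,x+\pi)>2$. By compactness their gaps are bounded below, so $k$ is bounded.

For $k=3$, the symmetry $x_i\mapsto-x_{4-i}$ lets us assume $x_2\ge0$. Then $[x_1,x_2+\pi]\supseteq[\theta,\pi]$, so $d(\theta,\pi)<2$ by Lemma~\ref{lem:extra}. Conversely, if $d(\theta,\pi)<2$, take $x_2=0$ and $x_1=-x_3$ slightly less than $\theta$. With $\eta=\sqrt{a^2-2}$ we have $\sin\theta=\frac{1-\eta^2}{1+\eta^2}$, $\cos\theta=\frac{2\eta}{1+\eta^2}$, and
\[ d(\theta,\pi)^2-4=\frac{\eta^4+4\eta^3+4\eta^2+8\eta-1}{1+\eta^2}. \]
This is negative exactly when $a<a_3$.

(ii) Let $Z$ be a component of $\{\lambda_1<r\}$, and let $\rho<2$ be the minimum of $\lambda_1$ on $Z$. Take a $1$-star with $t_0\in Z$ and $D\le\rho$ on every step. We may assume that $d\le\rho$ on every step. Indeed, a step with $d>\rho$ contains no pole, so there is at most one. Expand it continuously towards an arc realizing its value of $D$, and stop as soon as $d\le\rho$. Until then it contains no pole, so the other two steps shrink and keep their poles. All steps have $D\le\rho$ throughout, so $t_0$ stays in $Z$.

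By the choice of $\rho$, no nearby triangle has all sides shorter than $\rho$. Suppose at most two sides equal $\rho$. Each of these has nonzero differential by \eqref{eq:chord}. If there are two, one of their arcs contains a pole. By Lemma~\ref{lem:beta}(ii), that side has nonzero derivative in the vertex it does not share with the other. So the differentials are independent, and these sides can be shortened together, a contradiction.

Hence the triangle is equilateral, and its side is a local minimum in Lemma~\ref{lem:triangles}. So $\rho=\ell_1$, and $Z$ contains one of the six vertices of the triangles through $(\pm a,0)$. This gives $r_1=\ell_1$ and at most six components. There are exactly six, since $F_1(r)$ is positive and even.

(iii) We claim $r_2=\lambda_1(\frac\pi2)$. This is clear for $a\ge\sqrt3$, where $\lambda_1=2$. For $a<\sqrt3$, each component of $\{\lambda_1<r_2\}$ contains exactly one of the six vertices. A component containing $\frac\pi2$ would be invariant under $t\mapsto\pi-t$, so its vertex would be $\frac\pi2$. This is impossible, as the two triangles are symmetric in the major axis and have side less than $2$. The claim follows.

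The equilateral triangle through $(0,1)$ has its other vertices below the major axis, so it is a $1$-star in which every step contains a pole. By Lemma~\ref{lem:extra}, its steps have $D=\ell_2$ if $\ell_2<2$, and $D\ge2$ otherwise. Any $1$-star from $\frac\pi2$ has a step containing the corresponding step of this triangle. So $\lambda_1(\frac\pi2)=\min\{2,\ell_2\}$.
\end{proof}

For $l=1$, the inclusions in Theorem~\ref{thm:main}(iii) therefore have rank one over every field. In the case $<$ they are maps $S^2\to S^2$, and so are homotopy equivalences. For $a\le\sqrt2$ the tight $1$-stars are the equilateral triangles of side $r$. By Lemma~\ref{lem:triangles}, $(F_1,P_1)$ is then $(0,2)$ at $r_1$, $(2,4)$ between $r_1$ and $r_2$, and $(2,2)$ at $r_2$. This recovers the types $S^2$, $\bigvee^5S^2$ and $\bigvee^3S^2$ of \cite{AAR}.

\begin{corollary}
In each dimension $k\ge1$ with $r_{k-1}<2$, the persistent homology of $\vr{Y}{-}$ has an interval of positive length with endpoints $r_{k-1}$ and $r_k$. It is the only interval of positive length if $k$ is odd or $k=2$. There are none if $r_{k-1}=2$. In particular, every dimension occurs if $a\le\sqrt2$. If $a\ge a_3$, the only possible intervals of positive length in positive dimensions are $(0,r_1)$, $(r_1,r_2)$ and $(r_2,2)$, up to endpoints.
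\end{corollary}
\begin{proof}
The number $N$ in Theorem~\ref{thm:main}(iii) is a positive multiple of $2l+1$, and it is even by the symmetry $t\mapsto t+\pi$. So each rank there is at least one. The rest is Lemma~\ref{lem:order} with Theorems~\ref{thm:main} and \ref{thm:explicit}.
\end{proof}

\section{Vietoris--Rips complexes of convex curves}\label{sec:convex}

Lim, M\'emoli and Okutan realize $\mathbf{VR}_<$ as the nerve of a cover inside an injective metric space \cite{LMO}. We follow the same pattern in the space $\mathcal W$ of plane bodies of constant width $r$. Support functions embed $\mathcal W$ as a convex subset of $C(S^1)$; see for example \cite{BZ}. We use two classical facts \cite{MMO}. Every set of diameter at most $r$ lies in some $W\in\mathcal W$. Each $W\in\mathcal W$ is strictly convex, and if $\nu$ is an outer unit normal at $y\in\partial W$, then $y-r\nu\in W$.

\begin{theorem}\label{thm:convex}
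Let $K\subseteq\R^2$ be a convex body, and let $K_r$ be the union of the bodies of constant width $r$ contained in $K$. If $K_r$ is empty, as happens when $r$ exceeds the minimal width of $K$, then $\vrl{\partial K}{r}$ is contractible. Otherwise $\vrl{\partial K}{r}\simeq\vrl{\partial K_r}{r}$, and the latter is the clique complex of a cyclic graph. In all cases $\vrl{\partial K}{r}$ is homotopy equivalent to a point, an odd sphere, or a wedge of spheres of one even dimension.
\end{theorem}
\begin{proof}
The sets $\mathcal A_x=\{W\in\mathcal W\mid x\in\operatorname{int}W\}$ are open and convex. Finitely many of them intersect exactly when their indices have diameter less than $r$. The nerve theorem \cite[Corollary~4G.3]{Hatcher} gives
\[ \vrl{\partial K}{r}\simeq\bigcup_{x\in\partial K}\mathcal A_x=\mathcal U\setminus\mathcal C,\qquad\text{where }\ \mathcal U=\bigcup_{x\in K}\mathcal A_x,\quad\mathcal C=\{W\in\mathcal W\mid W\subseteq K\}. \]
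Here $\mathcal U$ is open and convex, and $\mathcal C\subseteq\mathcal U$ is compact and convex. If $\mathcal C$ is empty we are done.

Otherwise let $\Pi\colon\mathcal W\to\mathcal C$ be the nearest-point map for the $L^2$ norm. It is continuous, since the uniform and $L^2$ topologies agree on the compact set $\mathcal C$. For $0<\epsilon\le1$, the maps $W\mapsto(1-\epsilon)\Pi(W)+\epsilon W$ preserve both $\mathcal W\setminus\mathcal C$ and $\mathcal U\setminus\mathcal C$. They carry any given compact set into $\mathcal U$ once $\epsilon$ is small. So $\mathcal U\setminus\mathcal C\hookrightarrow\mathcal W\setminus\mathcal C$ is a weak equivalence. Now $K_r$ is a convex body with the same set $\mathcal C$. The complexes of $\partial K$ and $\partial K_r$ are thus weakly equivalent to the same space, and so are homotopy equivalent.

Let $Z=\partial K_r$ and $x\in Z$. Suppose the distance from $x$ has a local minimum on $Z$ at $y$, with $0<|y-x|<r$, and put $\nu=(y-x)/|y-x|$. Both one-sided tangents of $Z$ at $y$ have nonnegative inner product with $\nu$, while the tangent cone of $K_r$ at $y$ contains $-\nu$. So this cone is a half-plane with outer normal $\nu$. Choose $W\in\mathcal C$ containing $y$. Then $y-r\nu\in W$, and strict convexity puts $x$ in the interior of $W$, a contradiction.

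Hence $B_x=\{y\in Z\mid|y-x|<r\}$ is connected. It is not all of $Z$, because $K_r$ contains a point at distance $r$ from $x$. Connected balls give a cyclic graph, as shown for closed balls in \cite{ACW}; here is the argument for open ones. Let $E^+$ and $E^-$ be the sets of pairs $(x,y)$ with $y$ in the forward, respectively backward, component of $B_x\setminus\{x\}$. These sets are disjoint, open and connected. The swap $(x,y)\mapsto(y,x)$ preserves their union and exchanges them near the diagonal, so it exchanges them. Orient the edges by $E^+$. If $(x,y)\in E^+$ and $v$ lies between $x$ and $y$, then $(x,v)\in E^+$ and $(y,v)\in E^-$. So the graph is cyclic.

If its winding fraction is less than $\frac12$, apply Theorem~\ref{thm:AAR}(a) or (b). If it equals $\frac12$, then for each $l$ the same theorem shows that every finite subcomplex lies in a $2l$-connected one, so the complex is contractible.
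\end{proof}

\section{Conclusions}

Two points about ellipses remain open. First, for $l\ge2$ we describe $r_{2l-1}$, $r_{2l}$ and $F_l$ through the function $\lambda_l$, and not by closed formulas. The count can depend delicately on $a$, as \cite{ACRTYY} shows for $l=2$, and we do not know whether $F_l$ is bounded independently of $l$. Second, we have not treated $\vrq{Y}{r}$ at the single scale $r=2$. It is a cone when $a\le\sqrt2$, and for larger $a$ it does not affect the endpoints of any interval of positive length.

The proof of $\vrl{\partial K}{r}\simeq\vrl{\partial K_r}{r}$ does not use planarity, so it may be a starting point for ellipsoids.

\end{document}
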